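# Commutator Fibres in Special Linear Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the number of ways to write a non-scalar element of $S=\mathrm{SL}_n(\mathbb F_q)$, $n\ge3$, as a commutator, with error terms that are uniform in $n$ and $q$. The number is $(n-1+O(1/q))|S|$ for transvections and $(1+O(1/q))|S|$ for all other non-scalar elements. For the groups $\mathrm{PSL}_n(\mathbb F_q)$, this determines all exceptions to Shalev's conjecture on the fibres of the commutator map and removes its assumption of bounded rank. For elements close to the centre, we find the limit of the count as $n\to\infty$, which is an infinite product. To treat these elements, we prove an analogue for general linear groups of the quasimodularity of Hurwitz numbers of an elliptic curve: generating series of commutator counts can be expressed in theta functions.

## 1 Introduction

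### 1.1 Context: Fibres of the commutator map

For a finite group $S$ and $g\in S$, set
$$P(g)=\frac{\#\{(x,y)\in S^2:[x,y]=g\}}{|S|}=\sum_{\psi\in\operatorname{Irr}S}\frac{\psi(g)}{\psi(1)}.\tag{1.1}$$
The second equality is Frobenius' formula. The average of $P$ is $1$.

If $S$ is non-abelian simple, then $P(g)>0$ for all $g$. This is Ore's conjecture, proved in [15]. Garion and Shalev [4] showed that $P(g)=1+o(1)$ for almost all $g$. Shalev [20] conjectured that, for groups of Lie type of bounded rank, this holds for every $g\ne1$.

The conjecture is known to need exceptions, since it fails for transvections in $\mathrm{PSL}_3(\mathbb F_q)$. This leaves the problem of finding all exceptions, and of understanding what happens when the rank grows.

Two general results are available for $\mathrm{SL}_n(\mathbb F_q)$.

- Larsen and Lu [13] proved that the commutator map is flat away from the centre. Thus $P$ is bounded on non-scalar elements by a constant depending on $n$.
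- The character bound of Larsen and Tiep [14] gives $P(g)=1+o(1)$ when the codimension of the largest eigenspace of $g$ tends to infinity.

In addition, for fixed $n$ and generic semisimple $g$, the count in $\mathrm{GL}_n(\mathbb F_q)$ is understood through character varieties [8]. To our knowledge, neither the list of exceptions nor the order of the largest non-central fibre as a function of $n$ was known. We determine both.

### 1.2 Part I: Generating series of commutator counts

Elements with a large eigenspace are the analogues of permutations with many fixed points. Counting commutators of this kind in symmetric groups amounts to counting branched covers of an elliptic curve. There, it pays to sum over the degree. The sum is a trace on a Fock space, and it gives a quasimodular form, by Dijkgraaf [2] and Bloch–Okounkov [1].

We carry this over to $G_n=\mathrm{GL}_n(\mathbb F_q)$. The generating series of unramified covers is replaced by the series of Feit and Fine [3],
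$$Z(T)=\prod_{i\ge1}\frac{1-T^i}{1-qT^i}.$$
Ramification profiles are replaced by *reduced types*. The reduced type of $g\in G_n$ is the conjugacy class of the restriction of $g$ to $\operatorname{im}(g-1)$.

**Theorem 1.1.** *Fix $q$ and reduced types $h_1,\dots,h_k$. Let $N_n$ be the number of solutions of $[x,y]g_1\cdots g_k=1$ in $G_n$ with $g_i$ of reduced type $h_i$. Then*
$$\sum_{n\ge0}\frac{N_n}{|G_n|}T^n=\sum_{i\ge0}Z(q^iT)\,\Phi_i(q^iT).$$
*The sum on the right is finite, and each $\Phi_i$ lies in the ring of theta quotients of Definition 2.6.*

### 1.3 Part II: The size of the fibres

From now on $S=\mathrm{SL}_n(\mathbb F_q)$ with $n\ge3$. The *support* of $g$ is
$$s=\min_{\zeta\in\overline{\mathbb F}_q}\operatorname{rank}(g-\zeta).$$
If $s<n/2$, the minimum is attained at a unique $\zeta$. It lies in $\mathbb F_q^\times$, and we call it the *main eigenvalue*. Implied constants are absolute unless we say otherwise.

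Our main result is the following.

**Theorem 1.2** (commutator fibres). *Let $g\in S$ be non-scalar of support $s$. Then*
$$P(g)=\begin{cases}n-1+O(q^{-1})&\text{if $g$ is a transvection,}\\ 1+O(q^{-1})&\text{if $s=1$ and $g$ is not a transvection,}\\ 1+O(q^{1-s})&\text{if $s\ge2$.}\end{cases}$$

The function (1.1) for $\mathrm{PSL}_n(\mathbb F_q)$ is the average of $P$ over cosets of the centre, and a coset contains at most one transvection. Hence:

**Corollary 1.3.** *In $\mathrm{PSL}_n(\mathbb F_q)$, $n\ge3$, the image of a transvection has*
$$P=1+\frac{n-2}{\gcd(n,q-1)}+O(q^{-1}).$$
*Every other nontrivial element has $P=1+O(q^{-1})$.*

For small support we obtain a finer statement, which is meaningful also for fixed $q$.

**Theorem 1.4** (the limit of large rank). *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, and let $g\in S$ have support $1\le s\le n/50$ and main eigenvalue of order $e$. If $g$ is not a transvection, then*
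$$P(g)=Z(q^{-es})+O(q^{-n/12})=\prod_{i\ge1}\frac{1-q^{-esi}}{1-q^{1-esi}}+O(q^{-n/12}).$$

Since $Z(q^{-s})\ge1+(q-1)q^{-s}$, the exponent $1-s$ in Theorem 1.2 is optimal. We do not treat the other families of groups of Lie type, and we do not make the constants explicit.

Section 2 proves Theorem 1.1 and gives an exact formula for elements of support one. Section 3 proves Theorems 1.2 and 1.4.

## 2 Generating series of commutator counts

### 2.1 Characters of general linear groups

We recall Green's description of the characters [5], in the conventions of [16, Chapter IV].

Consider the characters of $\mathbb F_{q^d}^\times$, $d\ge1$, which do not factor through the norm to a proper subfield containing $\mathbb F_q$. Let $\mathcal C$ be the set of their Frobenius orbits. Write $d(\phi)=d$ and $q_\phi=q^d$ for such an orbit $\phi$.

**(G1)** Under parabolic induction $\times$, the class functions on all $G_n$ form a tensor product of rings of symmetric functions, one for each $\phi\in\mathcal C$. The irreducible characters of $G_n$ are the products of Schur functions
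$$\chi^{\boldsymbol\lambda}=\prod_\phi s_{\lambda(\phi)}(\phi),\qquad\sum_\phi d(\phi)|\lambda(\phi)|=n.$$

**(G2)** Let $\delta_q$ denote evaluation at $(q^{-1},q^{-2},\dots)$. Put $\delta=\bigotimes_\phi\delta_{q_\phi}$ and $\gamma_n=\prod_{i=1}^n(q^i-1)$. A character $\pi$ of $G_n$ has degree $\gamma_n\delta(\pi)$.

**(G3)** If $d(\phi)=1$, the elementary symmetric function $e_n(\phi)$ is the character $\phi(\det)$. Multiplication by such a character permutes the labels in $\mathcal C$. A scalar $\zeta$ acts in $\chi=\chi^{\boldsymbol\lambda}$ by $\omega_\chi(\zeta)=\prod_\phi\phi(\zeta)^{|\lambda(\phi)|}$.

Thus each $\phi$ carries its own Fock space, with a basis indexed by partitions. A sum over all irreducible characters is a trace on the tensor product of these spaces.

**Lemma 2.1** (twisted Feit–Fine formulas).

(a) *If $\zeta\in\mathbb F_q^\times$ has order $e$, then $\sum_n\sum_{\chi\in\operatorname{Irr}G_n}\omega_\chi(\zeta)T^n=Z(T^e)$.*

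(b) *If $\eta$ is a character of $\mathbb F_q^\times$ of order $e$, then the number of $\chi\in\operatorname{Irr}G_n$ with $\eta(\det)\chi=\chi$ is $[T^n]Z(T^e)$.*

*Proof.* The series in (a) is
$$\prod_{i\ge1}\prod_\phi\big(1-\phi(\zeta^i)T^{id(\phi)}\big)^{-1}=\prod_{i\ge1}\exp\sum_{m\ge1}\frac{T^{im}}m\sum_\xi\xi(\zeta^i),$$
where $\xi$ runs over the characters of $\mathbb F_{q^m}^\times$. The innermost sum is $q^m-1$ if $e\mid i$, and $0$ otherwise.

The number in (b) is the trace of multiplication by $\eta(\det)$ on class functions. So it is the sum of $\eta(\det)$ over the conjugacy classes. These are indexed by partition-valued functions on the Frobenius orbits in $\overline{\mathbb F}_q^\times$. The same computation applies, with innermost sum $\sum_{x\in\mathbb F_{q^m}^\times}\eta^i(\operatorname{Norm}x)$. ∎

### 2.2 Central characters as polynomials

**Definition 2.2** (shifted functions). For partitions $\lambda,\nu$ and $k\ge1$, set
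$$s^*_\nu(\lambda;q)=\frac{\delta_q(s_{\lambda/\nu})}{\delta_q(s_\lambda)},\qquad b_k(\lambda;q)=\sum_{i\ge1}\big(q^{ki}-q^{k(i-\lambda_i)}\big).$$

Writing $\lambda'_i$ for the column lengths of $\lambda$, we have
$$0\le b_k(\lambda;q)\le2q^{k\lambda'_1}.\tag{2.1}$$
The next lemma is a special case of Okounkov's binomial formula [19]. We include the short proof.

**Lemma 2.3.** *The function $s^*_\nu$ is a polynomial in $b_1,b_2,\dots$ with coefficients in $\mathbb Q[q^{\pm1}]$. Its degree is at most $|\nu|$ if $b_k$ is given degree $k$. Moreover, $s^*_{(1)}=b_1$.*

*Proof.* Let $\lambda$ have at most $N$ rows, where $N\ge|\nu|$. Put $x_i=q^{i-\lambda_i-N}$ and $F_m(x)=\prod_{r=0}^{m-1}(1-q^rx)$. Clearing denominators in the rows of the Jacobi–Trudi determinants gives
$$s^*_\nu(\lambda;q)=q^{|\nu|}\,\frac{\det\big(F_{\nu_j+N-j}(x_i)\big)}{\det\big(F_{N-j}(x_i)\big)}.$$
The denominator is the Vandermonde determinant times a signed power of $q$. So the quotient is a symmetric polynomial in the $x_i$ of degree at most $|\nu|$.

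The power sum $\sum x_i^k$ is an affine function of $b_k$, so we obtain a polynomial in $b_1,\dots,b_{|\nu|}$. It does not depend on $N$, because the values of $(b_1,\dots,b_{|\nu|})$ on partitions with at most $|\nu|$ rows are Zariski dense. The last claim follows by evaluating at $\lambda=\varnothing$ and $\lambda=(1)$. ∎

**Definition 2.4** (averaged character ratios). For $r+b\le n$, let $U_{r,b}\subset G_n$ be the abelian group of matrices $1+u$ with $u$ supported in the first $r$ rows and the last $b$ columns. For $h\in G_r$, let $\theta_\chi(h)$ be the average of $\chi/\chi(1)$ over the coset $(h\oplus1)U_{r,n-r}$.

The number $\chi(1)\theta_\chi(h)$ is the trace of $h\oplus1$ on the $U_{r,n-r}$-invariants. Taking these invariants is adjoint to parabolic induction. For $\chi=\chi^{\boldsymbol\lambda}$, (G1) and (G2) therefore give
$$\theta_\chi(h)=\frac{\gamma_{n-r}}{\gamma_n}\sum_{\chi^{\boldsymbol\nu}\in\operatorname{Irr}G_r}\chi^{\boldsymbol\nu}(h)\prod_\phi s^*_{\nu(\phi)}\big(\lambda(\phi);q_\phi\big).\tag{2.2}$$

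Let $K_h\in\mathbb C[G_n]$ be the sum of all elements of reduced type $h$. It is central, and we write $f_h(\boldsymbol\lambda)$ for the scalar by which it acts in $\chi^{\boldsymbol\lambda}$.

The following is an analogue of a theorem of Kerov and Olshanski [12]. Related polynomiality statements for products of the $K_h$ are proved in [11, 17], see also [21].

**Proposition 2.5.** *For fixed $q$ and $h$, the function $f_h$ is a polynomial in $q^n$ and finitely many of the $b_k(\lambda(\phi);q_\phi)$.*

*Proof.* We use induction on the size $r$ of $h$. Consider the pairs $(W,g)$, where $W\subset V=\mathbb F_q^n$ has dimension $r$, $\operatorname{im}(g-1)\subset W$, and $g|_W$ lies in the class $h$. Let $\widetilde K_h$ be the sum of $g$ over all these pairs.

There are $|h|\,q^{r(n-r)}\gamma_n/(\gamma_r\gamma_{n-r})$ pairs, where $|h|$ is the size of the class. By (2.2), $\widetilde K_h$ acts by
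$$\frac{|h|\,q^{r(n-r)}}{\gamma_r}\sum_{\boldsymbol\nu}\chi^{\boldsymbol\nu}(h)\prod_\phi s^*_{\nu(\phi)}\big(\lambda(\phi);q_\phi\big).$$
This also holds for $n<r$, where both sides vanish. By Lemma 2.3, it is a polynomial of the required kind.

The difference $\widetilde K_h-K_h$ is a combination of the $K_{h'}$ with $h'$ of size $r'<r$. It remains to show that the coefficients are polynomials in $q^n$.

Let $g$ have reduced type $h'$. Put $N=g-1$, $I=\operatorname{im}N$ and $\kappa=\dim I/NI$. For $W\supset I$ of dimension $r$, the class of $g|_W$ depends only on the image of $W/I$ under the surjection $N\colon V/I\to I/NI$. Indeed, changing a complement of $I$ in $W$ changes the restriction of $N$ to it by an arbitrary map with values in $NI$.

The number of $W$ with a prescribed image of dimension $c$ is
$$\binom{n-r'-\kappa}{r-r'-c}_{\!q}\;q^{c(n-r-\kappa+c)},$$
which is a polynomial in $q^n$. ∎

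### 2.3 From central characters to theta functions

**Definition 2.6** (brackets and theta quotients). For a function $f$ on partitions, put
$$\langle f\rangle_T=\frac{\sum_\lambda f(\lambda)T^{|\lambda|}}{\sum_\lambda T^{|\lambda|}}.$$
Let
$$\Theta(x;T)=(x^{1/2}-x^{-1/2})\prod_{i\ge1}\frac{(1-xT^i)(1-x^{-1}T^i)}{(1-T^i)^2},\qquad\Theta^{(m)}=(x\partial_x)^m\Theta.$$
The *ring of theta quotients* is the subalgebra of $\mathbb C[[T]]$ generated by the series $\Theta^{(m)}(q^{-k};T^d)$ with $m,k\ge0$ and $\Theta(q^{-k};T^d)^{-1}$ with $k\ge1$, for all $d\ge1$.

Regard $E_\lambda(x)=\sum_{i\ge1}x^{\lambda_i-i+1/2}$ as a rational function of $x^{1/2}$.

**Theorem 2.7** (Bloch–Okounkov [1]). *We have*
$$\Big\langle\prod_{i=1}^mE(x_i)\Big\rangle_T=\sum_{w\in\mathfrak S_m}\frac{\det\Big(\frac{\Theta^{(j-i+1)}(x_{w(1)}\cdots x_{w(m-j)})}{(j-i+1)!}\Big)_{i,j=1}^m}{\Theta(x_{w(1)})\,\Theta(x_{w(1)}x_{w(2)})\cdots\Theta(x_{w(1)}\cdots x_{w(m)})},$$
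*where entries with $j-i+1<0$ are zero. In particular, $\langle E(x)\rangle_T=1/\Theta(x;T)$.*

These functions are related to ours by
$$E_\lambda(q^{-k})=\frac1{q^{-k/2}-q^{k/2}}-q^{-k/2}\,b_k(\lambda;q).\tag{2.3}$$

*Proof of Theorem 1.1.* By Frobenius' formula,
$$N_n/|G_n|=\sum_{\boldsymbol\lambda}f_{h_1}(\boldsymbol\lambda)\cdots f_{h_k}(\boldsymbol\lambda).$$
By Proposition 2.5, the summand is a finite combination of terms $q^{in}\prod_\phi B_\phi(\lambda(\phi))$. Here $B_\phi$ is a monomial in the functions $b_l(\,\cdot\,;q_\phi)$, and $B_\phi=1$ for almost all $\phi$.

After multiplying by $T^n$ and summing over $n$, the partitions $\lambda(\phi)$ become independent. By Lemma 2.1(a) with $\zeta=1$, such a term contributes
$$Z(q^iT)\prod_\phi\langle B_\phi\rangle_{(q^iT)^{d(\phi)}}.$$
Now apply (2.3) and Theorem 2.7. ∎

### 2.4 Elements of support one

Put
$$\Pi(T)=\prod_{i\ge1}\frac{(1-T^i)^2}{(1-qT^i)(1-q^{-1}T^i)},\qquad k_n=[T^n]Z(T).$$
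For $g\in S$, the normalized number of ways to write $g$ as a commutator in $G_n$ is
$$P^\circ(g)=\frac1{q-1}\sum_{\chi\in\operatorname{Irr}G_n}\frac{\chi(g)}{\chi(1)}.$$

**Proposition 2.8** (exact formula). *Let $g\in S$ have support one and main eigenvalue $\zeta$ of order $e$. Put*
$$M=\frac q{(q-1)(q^n-1)}\,[T^n]\,Z(T^e)\big(\Pi(T)-1\big).$$
*If $\zeta^n\ne1$, then $P^\circ(g)=M$. If $\zeta^n=1$, then*
$$P^\circ(g)=\frac{q^{n-1}M-k_{n/e}/(q-1)}{q^{n-1}-1}.$$

*Proof.* Let $x=\zeta^{-n}\in G_1$. If $x\ne1$, all elements of $(x\oplus1)U_{1,n-1}$ are conjugate to $\zeta^{-1}g$. If $x=1$, this holds for all of them except the identity. In the two cases we get, respectively,
$$\frac{\chi(g)}{\chi(1)}=\omega_\chi(\zeta)\,\theta_\chi(x),\qquad\frac{\chi(g)}{\chi(1)}=\omega_\chi(\zeta)\,\frac{q^{n-1}\theta_\chi(1)-1}{q^{n-1}-1}.\tag{2.4}$$
By (2.2) and Lemma 2.3,
$$\theta_\chi(x)=\frac1{q^n-1}\sum_{d(\phi)=1}\phi(x)\,b_1(\lambda(\phi);q).\tag{2.5}$$
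Theorem 2.7 and (2.3) give $\langle b_1\rangle_T=\frac q{q-1}(\Pi(T)-1)$. With Lemma 2.1(a), it follows that
$$\sum_\chi\omega_\chi(\zeta)\theta_\chi(x)=\frac q{(q-1)(q^n-1)}\,[T^n]\,Z(T^e)\sum_{d(\phi)=1}\phi(x)\big(\Pi(\phi(\zeta)T)-1\big).$$
Only the powers $T^m$ of $\Pi$ with $m\equiv n\pmod e$ contribute, and for these $x\zeta^m=1$. So the right side is $(q-1)M$. Summing (2.4) over $\chi$ proves the claim. ∎

For $e>n$, this recovers the formula for generic classes of type $(n-1,1)$ in [8]. The character ratios at a transvection were computed by Hildebrand [9].

**Example 2.9.** Let $q=2$ and $n=3$, and let $g$ be a transvection. Then
$$Z=1+T+3T^2+6T^3+\cdots,\qquad\Pi=1+\tfrac12T+\tfrac74T^2+\tfrac{27}8T^3+\cdots.$$
We find $M=53/28$ and $P^\circ(g)=11/21$. The character table of the group of order $168$ gives the same value, $1-\frac13-\frac13+\frac26-\frac17+0$.

**Corollary 2.10.** *We have $k_m=O(q^m)$ for all $m$. In the situation of Proposition 2.8,*
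$$P^\circ(g)=\begin{cases}Z(q^{-e})+O(q^{-n/3})&\text{if }e\ge2,\\ n-1+O(q^{-1})&\text{if }e=1.\end{cases}$$

*Proof.* Put $u=qT$, $A(u)=(1-u)Z(T)$ and $B(u)=(1-u)\Pi(T)$. Let $\frac54\le R\le q^{1/3}$. On the disc $|u|\le R$, the functions $A$, $B$ and $Z(T^e)$ for $e\ge2$ are holomorphic and equal to $1+O(R^2/q)$.

The products telescope at $u=1$, giving $A(1)=1$ and $B(1)=1-q^{-1}$. Cauchy's estimate with $R=\frac54$ gives $(AB)'(1)=O(q^{-1})$.

Now integrate over $|u|=q^{1/3}$ and collect the residue at $u=1$. This yields $q^{-m}k_m=1+O(q^{-m/3})$, and
$$[u^n]\,Z(T^e)(\Pi-1)=\begin{cases}(1-q^{-1})Z(q^{-e})+O(q^{-n/3})&\text{if }e\ge2,\\ (1-q^{-1})\,n+O(q^{-1})&\text{if }e=1.\end{cases}$$
Insert this in Proposition 2.8, using $nq^{1-n}=O(q^{-1})$. ∎

**Remark 2.11.** The value $n-1$ has an additive counterpart. The variety of pairs of matrices with $\operatorname{rank}(XY-YX)\le1$ has $n-1$ irreducible components [18].

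## 3 The size of the fibres

We first pass from $G_n$ to $S$. For $\chi\in\operatorname{Irr}G_n$, let $m_\chi$ be the number of characters $\eta$ of $\mathbb F_q^\times$ with $\eta(\det)\chi=\chi$. Comparing central characters shows that $m_\chi$ divides $n$.

Since $G_n/S$ is cyclic, $\chi|_S$ is a sum of $m_\chi$ distinct irreducible characters of equal degree. Each of them lies under $(q-1)/m_\chi$ characters of $G_n$. Hence
$$P(g)=\frac1{q-1}\sum_{\chi\in\operatorname{Irr}G_n}m_\chi^2\,\frac{\chi(g)}{\chi(1)}.\tag{3.1}$$
We estimate this sum in four ranges: support one, small support, large support and bounded rank.

### 3.1 Levels of characters

**Definition 3.1** (level). Let $a$ be the length of the longest column in any of the partitions $\lambda(\phi)$. The *level* of $\chi^{\boldsymbol\lambda}$ is $j=n-a$.

For $j<n/2$, this is the level of Guralnick–Larsen–Tiep [6] and the tensor rank of Gurevich–Howe [7]. Sorting the characters in this way is their idea.

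Suppose $j<n/2$. Then the longest column is unique and belongs to some $\phi$ with $d(\phi)=1$. So $m_\chi=1$, and we can write uniquely $\chi=\phi(\det)\chi_\sigma$ with $\sigma\in\operatorname{Irr}G_j$. Here $\chi_\sigma$ arises from $\sigma$ by adding a column of length $n-j$ to the partition at the trivial character. Consequently, level $j$ contributes
$$\sum_{\sigma\in\operatorname{Irr}G_j}\chi_\sigma(g)/\chi_\sigma(1)\tag{3.2}$$
to (3.1). Level zero contributes $1$.

We will often use the bounds $q^{i(m-i)}\le\binom mi_q\le4q^{i(m-i)}$.

**Lemma 3.2.**

(a) *There are $O(q^{j+1})$ characters of level $j$.*

(b) *If $\chi^{\boldsymbol\lambda}$ has level $j$, then $\chi^{\boldsymbol\lambda}(1)\ge\frac14q^{D(\boldsymbol\lambda)}$, where*
$$D(\boldsymbol\lambda)=\tfrac12\Big(n^2-\sum_{\phi,i}d(\phi)\,\lambda(\phi)_i'^{\,2}\Big)\ge\tfrac12nj.$$

(c) *Let $j<n/2$ and $\sigma\in\operatorname{Irr}G_j$. There are characters $\sigma_i$ of $G_i$, possibly zero, with $\sigma_j=\sigma$ and $\sigma_i(1)\le\sigma(1)$, such that*
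$$\chi_\sigma(g)=\sum_{i=0}^j(-1)^{j-i}\sum_{\substack{\dim W=i\\ gW=W}}\sigma_i(g|_W).$$
*In particular, $\chi_\sigma(1)=\sigma(1)\binom nj_q\big(1+O(q^{2j-n})\big)$.*

*Proof.* (a) For $a=1$, use $k_n=O(q^n)$. For $a\ge2$, remove a longest column. This bounds the number by $\sum_dq^dk_{n-da}=O(q^{n-a+1})$.

(b) The hook formula gives $\delta_q(s_\lambda)\ge q^{-\sum_i\lambda'_i(\lambda'_i+1)/2}$. Also $\gamma_n\ge\frac14q^{n(n+1)/2}$. Now use (G2). The sum in $D(\boldsymbol\lambda)$ is at most $an$.

(c) Let $\lambda$ arise from $\mu$ by adding a first column of length $a$. Expanding the dual Jacobi–Trudi determinant along its first row gives
$$s_\lambda=\sum_{r\ge0}(-1)^re_{a+r}\,s_{\mu/(r)}.$$
Thus $\chi_\sigma=\sum_i(-1)^{j-i}\sigma_i\times1_{n-i}$. Each $\sigma_i$ is a multiplicity space in a parabolic restriction of $\sigma$, so its degree is at most $\sigma(1)$. The formula for an induced character gives the claim. ∎

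### 3.2 Support one

**Lemma 3.3.** *If $g\in S$ has support one, then $P(g)=P^\circ(g)+O(q^{-n/3})$.*

*Proof.* Let $\chi$ have longest column of length $a$. By (2.1), (2.4) and (2.5), its ratio at $g$ is $O(nq^{a-n})$.

Suppose $m_\chi>1$. Then $\chi$ is fixed by the group of characters of $\mathbb F_q^\times$ of order dividing some prime $p\mid\gcd(n,q-1)$. Take $\phi$ carrying a column of length $a$. Let $d$ be the sum of the degrees of the elements in its orbit under this group.

Placing one box on each element of the orbit gives a fixed character of $G_d$. By Lemma 2.1(b), $p$ divides $d$, and there are $O(q^{d/p})$ such orbits.

Removing the first columns along the orbit from $\chi$ leaves a fixed character of $G_{n-ad}$. So for given $p$ and $d$, the number of possible $\chi$ is
$$O\big(q^{(n-(a-1)d)/p}\big)=O\big(q^{n/2-a+1}\big).$$
Summing over $a,p,d\le n$ in (3.1) gives $P(g)-P^\circ(g)=O(n^6q^{-n/2})=O(q^{-n/3})$. ∎

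An element of $S$ of support one is a transvection exactly when its main eigenvalue is $1$. Also $Z(q^{-e})=1+O(q^{-1})$ for $e\ge2$. So Lemma 3.3 and Corollary 2.10 prove Theorems 1.2 and 1.4 for $s=1$.

### 3.3 Small support

In this subsection and the next, $n\ge n_0$ for a sufficiently large absolute constant $n_0$.

We first parametrize invariant subspaces. Let $N=g-\zeta$ have rank $s$, and let $W$ be invariant with $\dim W=i$ and $\dim NW=c$. Then $W$ is determined by the subspace $A=NW$ of $\operatorname{im}N$ and the subspace $W/A$ of $N^{-1}(A)/A$. The latter space has dimension $n-s$. The dimensions of the two Grassmannians add up to
$$\Delta(i,c)=c(s-c)+(i-c)(n-s-i+c)=i(n-s-i)-c(n-2s-2i+2c).\tag{3.3}$$
So there are at most $16q^{\Delta(i,c)}$ such subspaces.

**Lemma 3.4** (low level). *Let $g$ have support $s\le n/6$ and main eigenvalue $\zeta$. For $j\le n/6$ and $\sigma\in\operatorname{Irr}G_j$,*
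$$\frac{\chi_\sigma(g)}{\chi_\sigma(1)}=q^{-js}\big(\omega_\sigma(\zeta)+O(q^{-n/3})\big).$$

*Proof.* Use Lemma 3.2(c). The subspaces with $(i,c)=(j,0)$ are those contained in $\ker N$. They contribute $\omega_\sigma(\zeta)\sigma(1)\binom{n-s}j_q$.

For $i\le j$, (3.3) gives
$$\Delta(i,c)\le j(n-s-j)-\tfrac n2(j-i)-\tfrac n3c.$$
So all other subspaces together contribute $O\big(\sigma(1)q^{j(n-s-j)-n/3}\big)$. Divide by $\chi_\sigma(1)$ and use
$$\binom{n-s}j_{\!q}\Big/\binom nj_{\!q}=q^{-js}\big(1+O(q^{-2n/3})\big).\qquad∎$$

For characters of high level, we use the polynomiality from Section 2.2. The letter $C$ denotes absolute constants, which may change from line to line.

**Lemma 3.5** (any level). *Let $g$ have support $2\le s\le n/6$, and let $\chi$ have level $j$. Then*
$$|\chi(g)|/\chi(1)\le q^{C+4s-2j}.$$

*Proof.* Let $H$ be the representation with character $\chi$, and put $\tau_{r,b}=\dim H^{U_{r,b}}/\dim H$.

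Up to conjugation and a scalar factor, $g=h\oplus1$ with $h\in G_{2s}$ and $\operatorname{rank}(h-1)=s$. Put $b=n-2s$. The element $g$ permutes the isotypic components of the abelian group $U_{2s,b}$ in $H$. Only the components that it preserves contribute to its trace.

These components belong to the characters which are trivial on $\operatorname{Hom}(\mathbb F_q^b,\operatorname{im}(h-1))$. Since $s\ge2$, this subgroup contains a conjugate of $U_{2,b}$. Hence
$$|\chi(g)|/\chi(1)\le\tau_{2,b}.$$

For $r=1,2$ we have $\tau_{r,n-r}=\theta_\chi(1_r)$. In (2.2), the factor $\gamma_{n-r}/\gamma_n$ is at most $q^{C-rn}$. By Lemma 2.3 and (2.1), the sum is at most $q^{C+r(n-j)}$. Therefore
$$\tau_{1,n-1}\le q^{C-j},\qquad\tau_{2,n-2}\le q^{C-2j}.$$

Let $\rho_r$ be the value of $\chi/\chi(1)$ at $1+u$, where $u^2=0$ and $u$ has rank $r$. Counting matrices by rank gives, for all admissible $m$,
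$$q^m\tau_{1,m}=1+(q^m-1)\rho_1,$$
$$q^{2m}\tau_{2,m}=1+(q+1)(q^m-1)\rho_1+(q^m-1)(q^m-q)\rho_2.$$
Recall that $j\le n$. The first identity with $m=n-1$ gives $|\rho_1|\le q^{C-j}$. The second with $m=n-2$ then gives $|\rho_2|\le q^{C-2j}$. Finally, the second with $m=b$ gives $\tau_{2,b}\le q^{C+4s-2j}$. ∎

*Proof of Theorem 1.4.* It remains to treat $2\le s\le n/50$. By (3.2), Lemma 3.4 and Lemma 2.1(a), the levels $j\le n/6$ contribute
$$\sum_{j\le n/6}q^{-js}\Big([T^j]Z(T^e)+O(q^{j-n/3})\Big)=Z(q^{-es})+O(q^{-n/6}).$$
By Lemmas 3.2(a) and 3.5, the other levels contribute at most
$$n^2\sum_{j>n/6}q^{C+4s-j}\le n^2q^{C+2n/25-n/6}$$
in absolute value. Since $\frac16-\frac2{25}>\frac1{12}$, this is $O(q^{-n/12})$ for $n\ge n_0$. ∎

For $s\ge2$ we have $Z(q^{-es})=1+O(q^{1-s})$. So Theorem 1.2 holds for $n\ge n_0$ and $s\le n/50$.

### 3.4 Large support

Here we rely on the following bound.

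**Theorem 3.6** (Larsen–Tiep [14]). *There is an absolute constant $c>0$ such that*
$$|\psi(g)|\le\psi(1)^{1-c\log|g^L|/\log|L|}$$
*for every finite quasisimple group $L$ of Lie type, every $\psi\in\operatorname{Irr}L$ and every $g\in L$.*

We regard vector spaces with an endomorphism as modules over the polynomial ring. Let $V$ be the module defined by $g$, and let $W$ be any module of dimension $i$. Filtering $W$ by one-dimensional modules over $\overline{\mathbb F}_q$ shows that
$$\dim\operatorname{Hom}(W,V)\le i(n-s).\tag{3.4}$$

*Proof of Theorem 1.2 for $n\ge n_0$ and $s>n/50$.* By (3.4) with $W=V$, the centralizer of $g$ has at most $q^{n(n-s)}$ elements. So Theorem 3.6 gives $|\psi(g)|\le\psi(1)^{1-\varepsilon}$ for all $\psi\in\operatorname{Irr}S$, with an absolute $0<\varepsilon<1$. Put $j_0=\lceil8/\varepsilon\rceil$. We split the positive levels into three groups.

*Levels $j\ge j_0$.* The constituents of $\chi|_S$ have degree at least $\chi(1)/n$. By Lemma 3.2(b),
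$$|\chi(g)|/\chi(1)\le4nq^{-\varepsilon nj/2}.$$
By Lemma 3.2(a), these levels contribute $O(q^{-n})$ to (3.1).

*Levels $2\le j<j_0$.* Each invariant subspace of dimension $i$ is the image of $|G_i|$ injective maps $f$ with $gf=fh$ for some $h\in G_i$. By (3.4), there are thus at most $q^{i(n-s)}$ invariant subspaces of dimension $i$. By Lemma 3.2(c), the sum (3.2) is $O(q^{j+j^2-js})$. This is $O(q^{-s})$ as soon as $n_0/50\ge j_0^2+j_0$.

*Level one.* For $\sigma\ne1$ we have $\chi_\sigma=\sigma\times1_{n-1}$. For $\sigma=1$ one must subtract the trivial character, which changes the ratio by $O(q^{1-n})$.

All the induced characters $\sigma\times1_{n-1}$ have degree $(q^n-1)/(q-1)$. The sum of their values at $g$ is the number of nonzero vectors fixed by $g$, which is less than $q^{n-s}$. So level one contributes $O(q^{1-s})$. ∎

### 3.5 Bounded rank

It remains to treat $3\le n<n_0$ and $s\ge2$. In this subsection, implied constants may depend on $n$.

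As in Larsen and Lu [13], we estimate Frobenius' sum using Green's description of the characters. We need estimates that are sharp enough to give the error term.

For positive integers with sum $n$, called *blocks*, consider the variety $X$ of flags in $V=\overline{\mathbb F}_q^{\,n}$ whose successive quotients have these dimensions. Let $X^g$ be the subvariety of invariant flags.

**Lemma 3.7** (invariant flags). *If $g$ has support $s\ge1$ and $X$ has $\ell\ge2$ blocks, then*
$$\operatorname{codim}X^g\ge s+\ell-2.$$

*Proof.* We use induction on $\ell$. Let $m$ be the first block.

*The case $\ell=2$.* Suppose first that $m\le s$. There are finitely many isomorphism types of submodules $W$, and each has $\dim\operatorname{Aut}W\ge m$. By (3.4), $\dim X^g\le m(n-s-1)$. So the codimension is at least $m(s+1-m)\ge s$. The case $n-m\le s$ follows by duality.

If both $m$ and $n-m$ exceed $s$, we use (3.3). For $0\le c\le s$,
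$$m(n-m)-\Delta(m,c)=(m-c)(s-c)+c(n-m-s+c)\ge s.$$

*The case $\ell\ge3$.* Let $W$ be the first member of the flag. Stratify $X^g$ by the support $s'$ of $g$ on $V/W$ and by an eigenvalue $\zeta$ at which it is attained. Put $N=g-\zeta$, $I=\operatorname{im}N$ and $r=\dim I$, so that $s\le r<n$.

On a nonempty stratum, $W$ lies in the irreducible subset
$$Y=\{W:\dim(W\cap I)=r-s'\}$$
of the Grassmannian. Its codimension is $(r-s')(n-m-s')$, and $n-m-s'\ge1$.

If $s'=0$, this codimension is at least $s(\ell-1)\ge s+\ell-2$, as required.

Let $s'\ge1$. By induction, the invariant flags in $V/W$ have codimension at least $s'+\ell-3$. So we must show that the invariant members of $Y$ have codimension at least $s-s'+1$ in the Grassmannian. This holds as soon as $Y$ has a member that is not invariant.

If $m>r-s'$, choose $v\notin I\cup\ker N$. Then choose $W\in Y$ with $v\in W$ and $Nv\notin W\cap I$, which is possible since $s'\ge1$. This $W$ is not invariant.

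If $m=r-s'$, then $Y$ consists of all subspaces of $I$ of dimension $m$, where $0<m<r$. They are all invariant only if $g$ is scalar on $I$, and then $s\le n-r$. In that case we check directly that $\operatorname{codim}Y=m(n-r)$ is at least $s-s'+1=m+1-(r-s)$. This is clear if $r>s$. If $r=s$, it follows from $n-r\ge r\ge2$. ∎

To a character $\pi=\prod_ie_{m_i}(\phi_i)$ with all $m_i>0$, we attach the flag variety $X_\pi$ in which each block $m_i$ is repeated $d(\phi_i)$ times.

**Lemma 3.8** (characters and invariant flags). *We have $\pi(g)=O\big(q^{\dim X_\pi^g}\big)$.*

*Proof.* We use the second description of the ring of class functions in [16, Section IV.4]. It has one alphabet $\mathsf x_f$ for each Frobenius orbit $f\subset\overline{\mathbb F}_q^\times$. Write $f(x)$ for the orbit of $x$, and $p_k$, $h_m$ for power sums and complete symmetric functions.

If $g$ has Jordan types $\mu(f)$, evaluation at $g$ sends $\prod_fp_{\rho(f)}(\mathsf x_f)$ to the product of Green polynomials $\prod_fQ^{\mu(f)}_{\rho(f)}(q^{|f|})$. This product is zero unless $|\rho(f)|=|\mu(f)|$ for all $f$. For $\xi\in\phi$ and $d=d(\phi)$, the two descriptions are related by
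$$p_k(\phi)=(-1)^{kd-1}\sum_{x\in\mathbb F_{q^{kd}}^\times}\xi(\operatorname{Norm}x)\;p_{kd/|f(x)|}(\mathsf x_{f(x)}),$$
where the norm is taken to $\mathbb F_{q^d}$. Exponentiating gives
$$\sum_me_m(\phi)\big((-1)^{d+1}t\big)^m=\prod_o\sum_m\big(\xi_o\,t^{|o|}\big)^m\,h_m[p_{k(o)}](\mathsf x_{f(o)}).$$
Here $o$ runs over the orbits of $x\mapsto x^{q^d}$, the $\xi_o$ are roots of unity, $k(o)=d|o|/|f(o)|$, and the bracket denotes plethysm.

Only orbits consisting of eigenvalues of $g$ contribute. So $\pi(g)$ is a sum of $O(1)$ terms, indexed by integers $m_{i,o}\ge0$ with $\sum_o|o|\,m_{i,o}=m_i$.

By [10], $Q^\mu_\rho(q)=\sum_rq^r\operatorname{tr}(w_\rho\mid H_r)$ for certain representations $H_r$ of the symmetric group, where $w_\rho$ has cycle type $\rho$. Under $p_\rho\mapsto\operatorname{tr}(w_\rho\mid H_r)$, a product $\prod h_m[p_k]$ becomes the trace of a block permutation on the invariants of the Young subgroup $\prod\mathfrak S_m^k$. Its absolute value is at most the dimension of these invariants, which is the image of $\prod h_m^k$.

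Hence the factor of a term belonging to $f$ is bounded by the value of the corresponding product $\prod h_m^k$. This value is the number of flags over $\mathbb F_{q^{|f|}}$ with these blocks that are fixed by a unipotent element of type $\mu(f)$. It is $O(q^{|f|\dim Y_f})$, where $Y_f$ is the variety of such flags. The order of the blocks does not affect this number, so it does not affect $\dim Y_f$.

It remains to see that $\sum_f|f|\dim Y_f\le\dim X_\pi^g$. For each eigenvalue $x$, choose an invariant flag in its generalized eigenspace. Its blocks are indexed by the pairs $(i,c)$ with $0\le c<d(\phi_i)$, and the block $(i,c)$ has size $m_{i,o}$ for the orbit $o$ containing $x^{q^c}$.

As $c$ varies, each $o\subset f(x)$ occurs $k(o)$ times. So these flags form a variety of dimension $\dim Y_{f(x)}$. In their direct sum over all $x$, the block $(i,c)$ has size $\sum_o|o|m_{i,o}=m_i$. Thus the product of these varieties embeds in $X_\pi^g$. ∎

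*Proof of Theorem 1.2 for $n<n_0$ and $s\ge2$.* Let $\chi=\chi^{\boldsymbol\lambda}$ have positive level. Let $r$ be the sum of $d(\phi)$ over all $\phi$ with $\lambda(\phi)\ne\varnothing$. There are $O(q^r)$ characters with a given $r$. By (3.1), it suffices to prove
$$\chi(g)/\chi(1)=O(q^{2-s-r}).\tag{3.5}$$

The dual Jacobi–Trudi formula writes $\chi$ as a signed sum of $O(1)$ products $\pi=\prod e_{m_i}(\phi_i)$. Each $X_\pi$ has $\ell\ge r$ blocks. For every $\phi$, the $m_i$ with $\phi_i=\phi$ form a partition that dominates $\lambda(\phi)'$. Hence $\dim X_\pi\le D(\boldsymbol\lambda)$.

If $\ell\ge2$, Lemmas 3.2(b), 3.7 and 3.8 give
$$\pi(g)/\chi(1)=O\big(q^{-\operatorname{codim}X_\pi^g}\big)=O(q^{2-s-\ell}).$$

If $\ell=1$, then $r=1$ and $\pi$ is linear. The single partition in $\boldsymbol\lambda$ has at least two columns, so $D(\boldsymbol\lambda)\ge n-1$. Thus $\pi(g)/\chi(1)=O(q^{1-n})$.

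Both bounds are $O(q^{2-s-r})$, which proves (3.5). Since $n_0$ is absolute, so are the resulting constants. Together with Sections 3.2–3.4, this proves Theorem 1.2 in all cases. ∎
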